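# A local index formula for the bulk–edge correspondence of elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a gapped self-adjoint elliptic system of any order on $\mathbb R^d$, with bounded smooth coefficients and magnetic field, and with chiral symmetry if $d$ is odd. No translation invariance, ergodicity or lower bound is assumed. We show that the Kubo formula for $H$ converges, although its value need not be an integer. For every normal self-adjoint elliptic boundary condition, on a flat or curved half-space, we prove that the edge index equals this Kubo–Chern number plus an explicit anomaly. The anomaly depends only on the principal symbols of the operator and of the boundary condition at one boundary point. In two dimensions it is half the difference of the eta invariants of two ordinary differential operators.

## 1. Introduction

For lattice insulators the edge index equals the bulk Hall conductance. For differential operators such as the Dirac operator this fails: the Hall conductance need not be an integer, and the edge index depends on the boundary condition. We determine the discrepancy. Our main theorem is

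$$\mathcal I(H_B)=\operatorname{Ch}_H(x)+\mathfrak a(h_x,b_x)\qquad\text{for every boundary point }x. \tag{1.1}$$

Here $\operatorname{Ch}_H$ is given by the Kubo formula for the Fermi projection, and $h_x,b_x$ are the principal symbols at $x$. Thus lower-order disorder and magnetic fields, of any strength, affect the edge only through the Kubo formula.

**Previous results.**

- For lattice models and magnetic Schrödinger operators the correspondence holds without correction, also with disorder [KRS, EG, EGS, CMT]. Curved boundaries are treated in [DZ] and, in all dimensions, in [MS]. The Kubo formulas in these works concern projections that are locally trace class up to a constant. The Fermi projection of a Dirac operator is not of this kind.
- Particular Dirac and shallow-water models are analyzed in [GL, CMS, BCLRS, GJT]. The correction found in [GJT] is a scattering phase, which requires translation invariance.
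- Kellendonk and Stoiber [KS] allow covariant disorder. They prove the usual correspondence under a strong affiliation hypothesis. Otherwise their results are relative: they compare two bulks, or two boundary conditions.
- Bal [B1] gives an absolute formula for general elliptic systems in $d=2$, and is our starting point. It requires a constant-coefficient bulk and data that are translation invariant along the edge outside a compact set. Its bulk term is a rotation number of Calderón subspaces. The sequel [B2] uses Kubo conductances for smooth interfaces between homogeneous magnetized media, without boundary conditions.

**What is new.** Theorem 1 constructs the bulk invariant for arbitrary gapped elliptic systems, without a reference operator. Theorem 2 proves (1.1) in every dimension $d\ge2$, without any homogeneity. Theorem 3 evaluates the anomaly.

**Method.** We widen the energy window that defines the edge index from the gap to $[-\lambda,\lambda]$. A Stokes formula, of the kind familiar from cyclic cohomology [KRS], expresses the change as a bulk trace. What remains at the boundary is local at the length $\lambda^{-1/m}$, where $m$ is the order, and converges under blow-up. The use of scaling follows the heat-equation proofs of index theorems [APS]. Links between edge states and boundary charge or spectral asymmetry appear in the physics literature [VK, FSFF].

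We do not treat mobility gaps, $\mathbb Z_2$ invariants or non-elliptic problems.

## 2. Results

### Operators

Let $d\ge2$, $x=(x',x_d)$ and $\Omega=\{x_d>0\}$. Write $C_b^\infty$ for smooth functions that are bounded with all their derivatives. Let $A$ be a smooth real vector potential with $dA\in C_b^\infty$. Put $D=-i\nabla$ and $D_A=D-A$, and let $W^k$ be the Sobolev spaces defined by $D_A$.

A *bulk operator* is a formally self-adjoint operator
$$H=\sum_{|\alpha|\le m}a_\alpha(x)D_A^\alpha,\qquad m\ge1,\quad a_\alpha\in C_b^\infty(\mathbb R^d;\mathbb C^{N\times N}),$$
whose principal symbol satisfies $|h_x(\xi)^{-1}|\le C|\xi|^{-m}$. It is self-adjoint on $W^m(\mathbb R^d)$ by interior elliptic regularity. It is *gapped* if $0\notin\operatorname{spec}H$.

A boundary condition consists of rows $B_j=\sum_{|\alpha|\le m_j}b_{j\alpha}(x)D_A^\alpha$ with $m_j<m$ and $b_{j\alpha}\in C_b^\infty$. We write $b_x$ for the collection of their principal symbols. We call $B$ *admissible* if:

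1. It is *normal*: for each $l$, the coefficients of $D_d^l$ in the rows of order $l$ form a matrix with a right inverse bounded on $\partial\Omega$.
2. The restriction $H_B$ of $H$ to $\mathcal D=\{u\in W^m(\Omega):B_ju|_{\partial\Omega}=0\text{ for all }j\}$ is self-adjoint.

By classical local regularity [LM], this includes every symmetric normal condition with $mN/2$ rows that satisfies the Shapiro–Lopatinskii condition uniformly. (The word "admissible" has a different meaning in [B1].)

For odd $d$ we always assume chiral symmetry: a constant matrix $J=J^*=J^{-1}$ anticommutes with $H$ and preserves $\mathcal D$. Put $\Gamma=J$ for odd $d$ and $\Gamma=1$ for even $d$.

### The bulk invariant

A *switch* is a bounded real function on $\mathbb R$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Given switches $\Lambda_1(x_1),\dots,\Lambda_d(x_d)$, put
$$\delta_jK=i[K,\Lambda_j],\qquad(\delta K)^q=\sum_{\pi\in\mathfrak S_q}\operatorname{sgn}\pi\;\delta_{\pi(1)}K\cdots\delta_{\pi(q)}K.$$
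For smooth switches let $d\mu_\Lambda=\prod_j\Lambda_j'(x_j)\,dx$, a signed measure of total mass one. Set
$$c_{2n}=\frac{(-2\pi i)^n}{2^{2n+1}\,n!},\qquad c_{2n-1}=\frac{(-2\pi i)^n\,n!}{2\pi\,(2n)!},\qquad\kappa_d=\frac{(-1)^dc_{d-1}}{2i}.$$
With $F=\operatorname{sgn}H=1-2P$, the *Kubo–Chern number* is
$$\operatorname{Ch}(H;\Lambda)=-c_d\operatorname{Tr}\Gamma F(\delta F)^d.$$
Its analogue for a matrix function $\mathsf f$ with $\mathsf f^2=1$ is the form $\operatorname{ch}(\mathsf f)=-c_d(2\pi)^{-d}\operatorname{tr}\Gamma\mathsf f(d\mathsf f)^d$.

**Theorem 1.** *Let $H$ be a gapped bulk operator.*

*(a) For smooth switches, $F(\delta F)^d$ is trace class. There is a unique smooth function $\operatorname{Ch}_H$ on $\mathbb R^d$ such that*
$$\operatorname{Ch}(H;\Lambda)=\int\operatorname{Ch}_H\,d\mu_\Lambda$$
*for all smooth switches. For $d=2n$, this number equals $\frac{(-2\pi i)^n}{n!}\operatorname{Tr}P(\delta P)^d$.*

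*(b) For $x,v\in\mathbb R^d$,*
$$\operatorname{Ch}_H(x+v)-\operatorname{Ch}_H(x)=\int_{(r,\xi)\in[0,1]\times\mathbb S^{d-1}}\operatorname{ch}\big(\operatorname{sgn}h_{x+rv}(\xi)\big).$$
*In particular, $\operatorname{Ch}_H$ is constant if $h_x$ is independent of $x$, or if $m$ or $d$ is odd.*

*(c) If $H=p(D)$ has constant coefficients, then $\operatorname{Ch}_H=\int_{\mathbb R^d}\operatorname{ch}(\operatorname{sgn}p)$.*

For $d=2$, the number in (a) is the Hall conductance $2\pi i\operatorname{Tr}P[[P,\Lambda_1],[P,\Lambda_2]]$. In that dimension the integral in (b) is the kind of cylinder term found in [B2].

### The edge index and the anomaly

Let $X$ be bounded and self-adjoint, with $JX=-XJ$ if $d$ is odd. Put $U=-e^{i\pi X}$ and
$$\Sigma(X)=\begin{pmatrix}0&U^*\\U&0\end{pmatrix},\quad\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad(d\text{ even});\qquad\Sigma(X)=JU,\quad\gamma=1\quad(d\text{ odd}).$$
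Then $\Sigma(X)$ is a self-adjoint unitary. When $X^2=1$ we have $U=1$, and $\Sigma(X)$ is a constant matrix $\Sigma_*$. If $X$ acts on a half-space, we extend $\Sigma(X)$ by $\Sigma_*$ on the complement.

A *step* is a smooth odd real function equal to $\operatorname{sgn}$ outside a compact set. Choose a step $\chi_{\rm gap}$ equal to $\operatorname{sgn}$ on $\operatorname{spec}H$. The *edge index* is
$$\mathcal I(H_B)=c_{d-1}\operatorname{Tr}\gamma S(\delta S)^{d-1},\qquad S=\Sigma(\chi_{\rm gap}(H_B)).$$
For $d=2$ this is $\operatorname{Tr}U^*[U,\Lambda_1]$, the index that [B1] identifies with $2\pi$ times the edge current.

Fix $x\in\partial\Omega$ and write $(h,b)=(h_x,b_x)$. Let $h_b$ be $h(D)$ on $\Omega$ with the boundary condition $b(D)$. This *model* is admissible by Lemma 8. Fourier transformation in $x'$ gives ordinary differential operators $\hat h(\xi')=h(\xi',D_d)$ on $\mathbb R$ and $\hat h_b(\xi')$ on $\mathbb R_+$.

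Fix a step $\chi$ that vanishes near $0$, and put
$$\chi_t=(1-t)\operatorname{sgn}+t\chi,\qquad s_b=\Sigma(\chi(\hat h_b(\xi'))),\qquad s=\Sigma(\chi(\hat h(\xi'))),\qquad\Pi=1_{\mathbb R_+}.$$
For a matrix function $\mathsf s$ with values in the range of $\Sigma$, let
$$\omega(\mathsf s)=\frac{\kappa_d}{(d+1)(2\pi)^d}\operatorname{tr}\gamma\,\mathsf s(d\mathsf s)^{d+1}.$$
The *anomaly* is $\mathfrak a(h,b)=\mathfrak w(h,b)+\beta(h)$, where
$$\mathfrak w(h,b)=\frac{c_{d-1}}{(2\pi)^{d-1}}\int_{\mathbb R^{d-1}}\operatorname{Tr}\gamma\big[s_b(ds_b)^{d-1}-\Pi\,s(ds)^{d-1}\big],$$
$$\beta(h)=\int_{(t,\xi)\in[0,1]\times(\mathbb R^d\setminus0)}\omega\big(\Sigma(\chi_t(h(\xi)))\big).$$
Both integrands will be shown to be smooth and compactly supported.

**Theorem 2.** *Let $H$ be gapped and $B$ admissible. Then $\mathcal I(H_B)$ is an integer, independent of the switches and of $\chi_{\rm gap}$, and*
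$$\mathcal I(H_B)=\operatorname{Ch}_H(x)+\mathfrak a(h_x,b_x)\qquad\text{for every }x\in\partial\Omega.$$
*The same holds on any domain $\{x_d>\phi(x')\}$ with $\nabla\phi\in C_b^\infty$. There, admissibility and $\mathfrak a$ are read in the coordinates $(x',x_d-\phi(x'))$, and $\operatorname{Ch}_H$ is unchanged.*

**Theorem 3.** *Let $(h,b)$ be an admissible model.*

*(a) The anomaly does not depend on $\chi$. For a smooth family of admissible models with a common domain,*
$$\mathfrak a(h_1,b)-\mathfrak a(h_0,b)=-\int_{[0,1]\times\mathbb S^{d-1}}\operatorname{ch}(\operatorname{sgn}h_r).$$

*(b) If $d$ is even and $h_b\ge0$, then $\mathfrak a=0$. If $m$ or $d$ is odd, then $2\mathfrak a\in\mathbb Z$.*

*(c) If $d=2$, then $\mathfrak a=\frac12(\eta_+-\eta_-)$, where, with $g=\operatorname{sgn}-\chi$,*
$$\eta_\pm=\lim_{\lambda\to\infty}\operatorname{Tr}\big[g(\hat h_b(\pm1)/\lambda)-\Pi\,g(\hat h(\pm1)/\lambda)\,\Pi\big].$$
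*If also $h>0$, then $\mathfrak a=n_--n_+$, where $n_\pm$ counts the negative eigenvalues of $\hat h_b(\pm1)$.*

*(d) Let $d=2$, $h=M_1\xi_1+M_2\xi_2$ and $L=\ker b$. Split $v=v_++v_-$ along the spectral subspaces $E^\pm$ of $-M_2^{-1}M_1$ for the upper and lower half-planes. Then $Q(v,w)=i\,v_+^*M_2w_-$ is a nondegenerate Hermitian form on $L$, and $\mathfrak a=\frac12\operatorname{sig}Q$.*

**Corollary 4.** *Let $d=2$ and let $H$ be gapped.*

*(a) If $B$ is admissible and $\operatorname{Ch}_H(x)+\frac12(\eta_+-\eta_-)\ne0$ at a boundary point $x$, then the absolutely continuous spectrum of $H_B$ fills the gap.*

*(b) If $m=1$, then $\operatorname{Ch}_H\in N/4+\mathbb Z$. If also $|\operatorname{Ch}_H|>N/4$, then (a) applies to every admissible boundary condition.*

For example, let $H=\sigma_1D_{A,1}+\sigma_2D_{A,2}+V$ be gapped, with any Hermitian $V\in C_b^\infty$. Its Hall conductance lies in $\frac12+\mathbb Z$. For the boundary condition $u_2=\mu(x_1)u_1$, with $\mu$ real and $\mu,1/\mu\in C_b^\infty$, we get
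$$\mathcal I=\operatorname{Ch}_H+\tfrac12\operatorname{sgn}\mu.$$

## 3. Trace identities

For $x\in\mathbb Z^d$ let $1_x$ be the indicator of $x+[0,1)^d$, and call $1_xK1_y$ the *blocks* of $K$. For $I\subset\{1,\dots,d\}$ let $\mathcal K_I$ be the Fréchet algebra of operators with
$$\|1_xK1_y\|_1\le C_k\langle x-y\rangle^{-k}\prod_{j\in I}\langle x_j\rangle^{-k}\qquad\text{for all }k.$$
Write $\mathcal K=\mathcal K_\emptyset$, and let $\mathcal K^+$ be $\mathcal K$ with the constant matrices adjoined. Define $\mathcal A$ like $\mathcal K$, with the operator norm in place of the trace norm.

Each $\mathcal K_I$ is an ideal in $\mathcal A$. Also $\mathcal K_I\cap\mathcal K_{I'}=\mathcal K_{I\cup I'}$ and $\delta_j\mathcal K^+\subset\mathcal K_{\{j\}}$, and the elements of $\mathcal K_{\{1,\dots,d\}}$ are trace class. These facts justify the traces and cyclic permutations below. Summing over diagonal blocks gives
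$$\operatorname{Tr}\delta_jK=0\quad\text{if }K\in\mathcal K^+\text{ and }\delta_jK\text{ is trace class}. \tag{3.1}$$

A *symmetry* is an element $S=S^*=S^{-1}$ of $\mathcal K^+$ with $S\gamma=(-1)^{d-1}\gamma S$. For a smooth path of symmetries put
$$\varpi=\kappa_d\operatorname{Tr}\gamma S\dot S(\delta S)^d.$$
Let $\varpi_\theta$ be the same expression with $\Lambda_d$ replaced by a function $\theta$.

A pair $(S^\Omega,S)$ of symmetries with the same constant part $S_*$ is *compatible* if $S^\Omega-S_*-\Lambda_d(S-S_*)\in\mathcal K_{\{d\}}$. For such a pair define
$$w(S^\Omega,S)=c_{d-1}\operatorname{Tr}\gamma\big[S^\Omega(\delta S^\Omega)^{d-1}-\Lambda_dS(\delta S)^{d-1}\big].$$

**Lemma 5.** *(a) Let $\theta$ be bounded and supported in $\{|x_d|\le C\langle x'\rangle\}$. Put $W_\theta(S)=c_{d-1}\operatorname{Tr}\gamma\theta S(\delta S)^{d-1}$. Then $\frac d{dt}W_\theta(S)=\varpi_\theta$.*

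*(b) Along a smooth path of compatible pairs, $\frac d{dt}w(S^\Omega,S)=-\varpi(S)$.*

*(c) On a smooth two-parameter family of symmetries, the one-form $\varpi$ is closed.*

*Proof.* (a) Put $q=d-1$. Write $\delta=\sum_{j\le q}e_j\delta_j$ with Grassmann generators $e_j$, so that $\delta^2=0$, and take coefficients of $e_1\cdots e_q$. We have
$$\delta\big(S(\delta S)^a\dot S(\delta S)^b\big)=(\delta S)^{a+1}\dot S(\delta S)^b+(-1)^aS(\delta S)^a(\delta\dot S)(\delta S)^b.$$
Hence, modulo $\delta$-exact terms,
$$\partial_t\big(S(\delta S)^q\big)\equiv Y:=\sum_{a+b=q}(-1)^a(\delta S)^a\dot S(\delta S)^b.$$
The exact terms do not contribute, by (3.1). Every derivative of $S$ anticommutes with $S$, so $\gamma Y$ anticommutes with $S$. With $\delta_\theta S=i[S,\theta]$ we obtain
$$\operatorname{Tr}\gamma\theta Y=\tfrac12\operatorname{Tr}\gamma(\theta-S\theta S)Y=\tfrac1{2i}\operatorname{Tr}\gamma S(\delta_\theta S)Y. \tag{3.2}$$

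Let $X_0,\dots,X_d$ be the derivatives $\dot S,\delta_1S,\dots,\delta_qS,\delta_\theta S$ in some order. A cyclic shift multiplies $\operatorname{Tr}\gamma SX_0\cdots X_d$ by $(-1)^d$, which is the sign of that shift. The full antisymmetrization is therefore $d+1$ times the antisymmetrization with any one argument held first. It follows that
$$\operatorname{Tr}\gamma S(\delta_\theta S)Y=(-1)^d\operatorname{Tr}\gamma S\dot S(\delta S)^d,$$
with $\theta$ as the last switch. This proves (a).

(b) Let $\Theta_R=1_{\{x_d\ge R\}}$. Then
$$w=\lim_{R\to\infty}\big[W_{\Theta_{-R}-\Theta_R}(S^\Omega)-W_{\Lambda_d-\Theta_R}(S)\big].$$
By (a), the derivative of the bracket is
$$\varpi_{\Theta_{-R}}(S^\Omega)-\big[\varpi_{\Theta_R}(S^\Omega)-\varpi_{\Theta_R}(S)\big]-\varpi(S).$$
By compatibility, the first two terms tend to zero uniformly along the path.

(c) Let $\hat\delta=dr\,\partial_r+dt\,\partial_t+\sum_{j\le d}e_j\delta_j$. Then $\hat\delta\big(\gamma S(\hat\delta S)^{d+1}\big)=\gamma(\hat\delta S)^{d+2}$. The right side anticommutes with $S$, so its trace vanishes. By (3.1) and the cyclic symmetry above, the trace of the left side is a nonzero multiple of $d\varpi$. ∎

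The argument of (c) also shows that $\omega$ is closed.

**Lemma 6.** *Let $F=F^*=F^{-1}$, with $JF=-FJ$ if $d$ is odd, and let $S=\Sigma((1-t)F)$. If $F(\delta F)^d$ is trace class, then*
$$\int_0^1\varpi\,dt=-c_d\operatorname{Tr}\Gamma F(\delta F)^d.$$
*Likewise, integrating $\omega(\Sigma((1-t)\mathsf f))$ over $t$ gives $\operatorname{ch}(\mathsf f)$.*

*Proof.* Here $U=\cos\pi t-iF\sin\pi t$. Multiplying out,
$$\gamma S\dot S(\delta S)^d=\begin{cases}-i\pi\sin^d(\pi t)\,F(\delta F)^d\otimes1_2,&d\text{ even},\\ \pi\sin^d(\pi t)\,JF(\delta F)^d,&d\text{ odd}.\end{cases}$$
Now use $\int_0^1\sin^{2n}\pi t\,dt=4^{-n}\binom{2n}n$ and $\pi\int_0^1\sin^{2n+1}\pi t\,dt=2^{2n+1}n!^2/(2n+1)!$. ∎

Quantization results like the next lemma are proved in [LT, MS]. We give a direct proof of the relative form that we need.

**Lemma 7.** *Let $0\le q\le d$, and let $S,S'\in\mathcal K^+$ be self-adjoint unitaries with $S-S'\in\mathcal K_{\{q+1,\dots,d\}}$. For even $q$ let $\gamma=1$. For odd $q$ let $\gamma$ be a constant self-adjoint unitary anticommuting with both. Then*
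$$c_q\operatorname{Tr}\gamma\big[S(\delta S)^q-S'(\delta S')^q\big]$$
*is an integer, independent of the switches.*

*Proof.* For $q=0$ this is the trace of a difference of projections, which is an integer [ASS]. We use induction on $q$.

Lemmas 5(a,b) and 6 remain valid with $q$ in place of $d$ if each trace $\operatorname{Tr}\Psi(S)$ is replaced by $\operatorname{Tr}[\Psi(S)-\Psi(S')]$, for two paths whose difference lies in $\mathcal K_{\{q+1,\dots,d\}}$. The difference supplies the missing decay. Cyclicity holds because $KL-K'L'=(K-K')L+K'(L-L')$.

Let $S_*$ be the constant part of $S$, and put $X=S_*+\Lambda_q(S-S_*)\Lambda_q$. Consider the path of pairs
$$\big(\Sigma((1-t)X),\ \Sigma((1-t)S)\big)$$
and its primed version. Here $\Sigma$ is formed for the parity of $q$, with $J=\gamma$.

Exponential series converge in $\mathcal A$, since its topology is given by the submultiplicative norms $\sum_z(1+|z|)^k\sup_x\|1_xK1_{x+z}\|$. The difference $X-S$ decays as $x_q\to+\infty$, and $X-S_*$ decays as $x_q\to-\infty$. By Duhamel's formula the pairs are compatible, and primed and unprimed operators differ by elements of $\mathcal K_{\{q+1,\dots,d\}}$.

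At $t=1$ the relative $w$ vanishes. At $t=0$ it is the quantity of the lemma in degree $q-1$ for $\Sigma(X)$ and $\Sigma(X')$, so it is an integer. By Lemmas 5(b) and 6, it is minus the quantity in degree $q$.

Finally, the quantity is affine in each switch and integer-valued, hence constant. ∎

We also need a Fourier formula. If $K_l=k_l(D)$ with $k_l$ smooth and constant outside a compact set, then
$$\operatorname{Tr}K_0\,\delta_{\pi(1)}K_1\cdots\delta_{\pi(d)}K_d=(2\pi)^{-d}\int\operatorname{tr}k_0\,\partial_{\pi(1)}k_1\cdots\partial_{\pi(d)}k_d\,d\xi. \tag{3.3}$$
To see this, write the trace using kernels and integrate first over a common translation of all the variables. Since $\int(\Lambda_j(y_j+a)-\Lambda_j(x_j+a))\,da=y_j-x_j$, this replaces the kernel of $\delta_jK$ by that of $(\partial_jk)(D)$. The same proof works in the variables $x'$ alone, with operator-valued symbols.

## 4. Locality and blow-up

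Fix $x_0\in\mathbb R^d$, lying on $\partial\Omega$ whenever $B$ is involved. For $0<\epsilon\le1$ let $T_\epsilon u(x)=\epsilon^{d/2}u(x_0+\epsilon x)$, and put
$$H^\epsilon=\epsilon^mT_\epsilon HT_\epsilon^{-1},\qquad B_j^\epsilon=\epsilon^{m_j}T_\epsilon B_jT_\epsilon^{-1},\qquad\mathcal D^\epsilon=T_\epsilon\mathcal D.$$
The vector potential becomes $A^\epsilon=\epsilon A(x_0+\epsilon x)$. The coefficients and $dA^\epsilon$ stay bounded in $C_b^\infty$. As $\epsilon\to0$, the coefficients of $H^\epsilon$ and $B^\epsilon$ converge locally smoothly to those of $h_{x_0}(D)$ and $b_{x_0}(D)$. Functions of $H_B^\epsilon$ are extended by zero outside $\Omega$.

**Lemma 8.** *Let $f\in C_c^\infty(\mathbb R)$. No gap is assumed.*

*(a) The operators $f(H^\epsilon)$ and $f(H_B^\epsilon)$ are bounded in $\mathcal K$, and $f(H_B^\epsilon)-1_\Omega f(H^\epsilon)$ is bounded in $\mathcal K_{\{d\}}$. The bounds are uniform in $\epsilon$ and for $f$ in bounded subsets of $C_c^\infty$.*

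*(b) The model $h_b$ is admissible. As $\epsilon\to0$, each block of $f(H^\epsilon)$ and $f(H_B^\epsilon)$ converges in trace norm to that of $f(h(D))$ and $f(h_b)$.*

*(c) Let $H_r$, $0\le r\le1$, be bulk operators with the same $A$ and with coefficients smooth in $r$ in $C_b^\infty$. If there is a boundary, let them be self-adjoint on the same $\mathcal D$. Then the operators in (a) are smooth in $r$ in the stated spaces. Moreover, $\partial_rf(H_r^\epsilon)$ is uniformly bounded and converges weakly to $\partial_rf(h_{r,x_0}(D))$.*

*Proof.* We treat the half-space. The whole space is the same, without boundary terms. Let $\|u\|_{k,X}$ be the Sobolev norm on $X\cap\Omega$ defined by $D_{A^\epsilon}$. On each ball of fixed radius, the radial gauge makes $A^\epsilon$ uniformly bounded with all derivatives. So the usual local Sobolev inequalities hold with uniform constants.

*Step 1: two estimates.* First,
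$$\|u\|_m\le C(\|H^\epsilon u\|+\|u\|),\qquad u\in\mathcal D^\epsilon. \tag{4.1}$$
For $\epsilon=1$ this follows from the closed graph theorem. Rescaling gives the uniform bound on the derivatives of order $m$. Interpolation on unit cubes gives the others.

Second, suppose $B_j^\epsilon u=v_j$ on $\partial\Omega$, with $v_j\in W^{m-m_j}(\Omega)$. Then
$$\operatorname{dist}_{W^m}(u,\mathcal D^\epsilon)\le C\sum_j\|v_j\|_{m-m_j}. \tag{4.2}$$
To prove this, split the $v_j$ by a partition of unity at unit scale. For each piece, the boundary equations form a triangular system for the Cauchy data $u_l\in H^{m-l-1/2}(\partial\Omega)$, $l<m$. By normality it can be solved successively, with uniform bounds. Only differential operators occur, so supports do not grow. Extend these Cauchy data to $H^m$, and multiply by a cutoff equal to one near their support. The sum of the pieces is a function $\tilde u$ with $u-\tilde u\in\mathcal D^\epsilon$ and the required bound.

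*Step 2: resolvent decay.* Let $z\notin\mathbb R$ range over a bounded set. Let $\zeta$ be a cutoff whose derivatives of positive order are $O(1/\rho)$. Suppose $(H^\epsilon-z)u=0$ near $\operatorname{supp}\zeta$, and that either $u\in\mathcal D^\epsilon$ or $\operatorname{supp}\zeta\subset\Omega$.

On the boundary, $B_j^\epsilon(\zeta u)=[B_j^\epsilon,\zeta]u$. By (4.2), there is $\tilde u$ with
$$\zeta u-\tilde u\in\mathcal D^\epsilon,\qquad\|\tilde u\|_m\le C\rho^{-1}\|u\|_{m,\operatorname{supp}\zeta}. \tag{4.3}$$
The same bound holds for $\|(H^\epsilon-z)(\zeta u-\tilde u)\|$. Self-adjointness and (4.1) give
$$\|\zeta u\|_m\le\frac C{\rho|\operatorname{Im}z|}\|u\|_{m,\operatorname{supp}\zeta}.$$
Iterate this with $k$ nested cutoffs around $x$. Writing $R_B$ and $R$ for the resolvents of $H_B^\epsilon$ and $H^\epsilon$, we obtain
$$\|R_B(z)1_yv\|_{m,\,x+[0,1)^d}\le C_k|\operatorname{Im}z|^{-k-1}\langle x-y\rangle^{-k}\|v\|, \tag{4.4}$$
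$$\|1_x(R_B(z)-1_\Omega R(z))\|\le C_k|\operatorname{Im}z|^{-k-1}\langle x_d\rangle^{-k}. \tag{4.5}$$
For (4.5), note that $R_Bv-Rv$ solves the homogeneous equation in $\Omega$.

*Step 3: proof of (a).* We use the Helffer–Sjöstrand formula [DS, Ch. 8]:
$$f(T)=\frac1\pi\int\bar\partial\tilde f(z)(T-z)^{-1}\,d^2z.$$
Here $\tilde f$ is a compactly supported extension of $f$ with $\bar\partial\tilde f=O(|\operatorname{Im}z|^\infty)$. By (4.4), $f(H_B^\epsilon)$ is bounded in $\mathcal A$.

The embedding of $H^m$ into $L^2$ on a cube lies in the Schatten class of exponent $d+1$. So (4.4) and Hölder's inequality bound $R_B(i)^{d+1}$ in $\mathcal K$. Factoring this operator out of $f(H_B^\epsilon)$ gives the first claim.

Put $K_f=f(H_B^\epsilon)-1_\Omega f(H^\epsilon)$. By (4.5), $\|1_xK_f\|\le C_k\langle x_d\rangle^{-k}$. Choose $f_1\in C_c^\infty$ with $ff_1=f$. Then $K_f=f(H_B^\epsilon)K_{f_1}+K_ff_1(H^\epsilon)$, which is bounded in $\mathcal K_{\{d\}}$.

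*Step 4: proof of (b).* Let $u\in H^m(\Omega)$ satisfy the boundary condition $b$, and let $\zeta_n$ be a cutoff at radius $n$. On the boundary,
$$B_j^\epsilon(\zeta_nu)=(B_j^\epsilon-b_j(D))(\zeta_nu)+[b_j(D),\zeta_n]u.$$
The right side tends to zero in $W^{m-m_j}$ if first $\epsilon\to0$ and then $n\to\infty$. By (4.2), there are $u_\epsilon\in\mathcal D^\epsilon$ with $u_\epsilon\to u$ and $H^\epsilon u_\epsilon\to h(D)u$ in $L^2$. Hence $h_b$ is symmetric.

For $v\in L^2(\Omega)$, (4.1) shows that $R_B(\pm i)v$ has a weak local limit point $u\in H^m(\Omega)$. It satisfies the boundary condition $b$ and $(h(D)\mp i)u=v$. So $h_b$ is self-adjoint, and the approximation above gives strong resolvent convergence.

The operators $1_xf(H_B^\epsilon)$ map the unit ball into one fixed compact set, and their adjoints converge strongly. Therefore they converge in norm. The factorization $f=ff_1$ and (a) upgrade this to trace-norm convergence of the blocks.

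*Step 5: proof of (c).* We have $\partial_rR_B=-R_B(\partial_rH_r^\epsilon)R_B$. By (4.4), $(\partial_rH_r^\epsilon)R_B$ lies in $\mathcal A$, with seminorms polynomial in $|\operatorname{Im}z|^{-1}$. So Step 3 may be differentiated any number of times, which gives smoothness in $\mathcal K$. A family that is smooth in $\mathcal K$ and bounded in $\mathcal K_{\{d\}}$ is smooth in $\mathcal K_{\{d\}}$, by interpolation between derivatives in $r$.

Finally, $(\partial_rH_r^\epsilon)R(z)v$ is bounded in $L^2$ and converges as a distribution, hence weakly. Since $R(z)^*$ converges strongly, $\partial_rR(z)$ converges weakly. The Helffer–Sjöstrand formula gives the last claim. ∎

**The fibres of the model.** Estimate (4.1) for $h_b$ and dilation invariance give
$$|\hat h_b(\xi')|\ge c|\xi'|^m. \tag{4.6}$$
The same bound holds for $\hat h(\xi')$. So the fibres of $f(h_b)$ and $f(h(D))$ have bounded support in $\xi'$.

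Take a Schwartz function $\psi(x')$ whose Fourier transform equals one on that support. The operator-valued convolution kernels in $x'$ are then partial matrix elements between translates of $\psi$. By Lemma 8(a) they decay rapidly. Hence the fibres are smooth in $\xi'$, with values in the one-dimensional version of $\mathcal K$, and $f(\hat h_b)-\Pi f(\hat h)$ is smooth with values in the one-dimensional version of $\mathcal K_{\{d\}}$.

Thus $\mathfrak w$ is well defined. Applying (3.3) in $x'$, with $\Lambda_d=1_\Omega$, gives
$$\mathfrak w(h,b)=w\big(\Sigma(\chi(h_b)),\ \Sigma(\chi(h(D)))\big). \tag{4.7}$$

## 5. Removing the energy cutoff in the bulk

Let $H$ be gapped. A *profile* is a smooth function on $\mathbb R\setminus\{0\}$ that vanishes for large $|E|$ and is constant near $0$ on each side. Let each of $G_0,G_1$ be a constant matrix plus a finite sum of constant matrices times profiles.

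For $1\le\lambda<\infty$ put $G_l^\lambda=G_l(H/\lambda)$. By the gap, this lies in $\mathcal K^+$. Let $G_l^\infty$ be its strong limit.

**Proposition 9.** *Let the switches be smooth and put $Y^\lambda=G_0^\lambda(\delta G_1^\lambda)^d$. Then $Y^\infty$ is trace class, and*
$$\lim_{\lambda\to\infty}\operatorname{Tr}Y^\lambda=\operatorname{Tr}Y^\infty+(2\pi)^{-d}\int d\mu_\Lambda(x)\int_{\xi\ne0}\operatorname{tr}G_0(h_x)\big(d_\xi G_1(h_x)\big)^d.$$
*The traces $\operatorname{Tr}Y^\lambda$ are uniformly bounded when the derivatives of the profiles range over a bounded subset of $C_c^\infty(\mathbb R\setminus\{0\})$.*

*Proof.* For a profile $g$ put $f(E)=-Eg'(E)\in C_c^\infty(\mathbb R\setminus\{0\})$. Then
$$g(H/\lambda)=g(H)+m\int_{\lambda^{-1/m}}^1f(\epsilon^mH)\frac{d\epsilon}\epsilon. \tag{5.1}$$

*Step 1: away from the diagonal.* Let $\psi_a$, $a\in\mathbb Z^d$, be a smooth partition of unity by translates, with $\psi_a$ supported in $a+(-1,1)^d$. For $|a-a'|_\infty\ge3$, Lemma 8(a) gives
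$$\|\psi_af(\epsilon^mH)\psi_{a'}\|_1\le C_k\epsilon^{-2d}(|a-a'|/\epsilon)^{-k}.$$
By (5.1),
$$g(H/\lambda)=\Psi^\lambda+K^\lambda,\qquad\Psi^\lambda=\sum_{|a-a'|_\infty\le2}\psi_ag(H/\lambda)\psi_{a'},$$
where $K^\lambda\to K^\infty$ in $\mathcal K$. The operators $\Psi^\lambda$ are uniformly bounded and have bounded propagation. They and their adjoints converge strongly.

*Step 2: near the diagonal.* Write $\mathrm{Sym}^k$ for the symbol class $S^k_{1,0}$, and let $\psi\in C_c^\infty$. The operator $\epsilon^mH$ is a semiclassical differential operator with principal symbol $h$. The parametrix recursion, started at $q_0=\psi(h-z)^{-1}$, gives
$$(\epsilon^mH-z)\sum_{l=0}^d\epsilon^lq_l(x,\epsilon D)=\psi+\epsilon^{d+1}\varrho(x,\epsilon D).$$
All these symbols are supported over $\operatorname{supp}\psi$. Each $q_l$ is holomorphic in $z$ off $\operatorname{spec}h_x(\xi)$. The remainder $\varrho$ lies in $\mathrm{Sym}^{-d-1}$, with seminorms polynomial in $|\operatorname{Im}z|^{-1}$. So $\varrho(x,\epsilon D)$ has trace norm $O(\epsilon^{-d}|\operatorname{Im}z|^{-M})$ for some $M$ [DS, Ch. 9].

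The Helffer–Sjöstrand formula now gives
$$f(\epsilon^mH)\psi=\sum_{l=0}^d\epsilon^lf_l(x,\epsilon D)+O(\epsilon)\quad\text{in trace norm},\qquad f_0=\psi f(h).$$
By holomorphy, $f_l$ vanishes where $\operatorname{spec}h_x(\xi)$ misses $\operatorname{supp}f$. So it is supported in an annulus in $\xi$.

Insert this into (5.1). Only $\epsilon\asymp|\xi|^{-1}$ contributes to the symbol, so the $l$-th term is bounded in $\mathrm{Sym}^{-l}$. Consequently, up to a term converging in trace norm, $\psi_ag(H/\lambda)\psi_{a'}$ is a pseudodifferential operator whose symbol:

- is bounded in $\mathrm{Sym}^0$ and converges locally smoothly as $\lambda\to\infty$;
- equals $\psi_a\psi_{a'}g(h/\lambda)$ for $|\xi|\ge1$, modulo a bounded family in $\mathrm{Sym}^{-1}$.

*Step 3: the trace.* Expand $Y^\lambda$ using Step 1. A term containing a factor $K^\lambda$ is bounded in $\mathcal K_{\{1,\dots,d\}}$, because $\delta_j\Psi^\lambda$ is supported in a slab $|x_j|\le C$. It converges in trace norm, by dominated convergence over the blocks.

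The remaining term involves only finitely many pairs $(a,a')$, so Step 2 applies to it. Up to terms converging in trace norm, $Y^\lambda$ is therefore a pseudodifferential operator. Its symbol $y^\lambda$ has fixed compact support in $x$ and converges pointwise to $y^\infty$.

On principal symbols, $\delta_j$ acts as $\Lambda_j'\partial_{\xi_j}$. Hence $y^\lambda-y_0^\lambda$ is bounded in $\mathrm{Sym}^{-d-1}$, where
$$y_0^\lambda=\lambda^{-d/m}\,y(x,\lambda^{-1/m}\xi)\prod_j\Lambda_j'(x_j),\qquad y\,d\xi=G_0(h_x)\big(d_\xi G_1(h_x)\big)^d.$$
For small $\xi\ne0$, the matrix $G_1(h_x(\xi))$ depends only on the $d-1$ variables $\xi/|\xi|$, so $y=0$ there. Also $y=0$ for large $\xi$.

It follows that $y_0^\lambda\to0$ pointwise, while its integral is independent of $\lambda$. Thus $y^\infty\in\mathrm{Sym}^{-d-1}$, and $Y^\infty$ is trace class. The trace of a pseudodifferential operator is $(2\pi)^{-d}$ times the integral of the trace of its symbol. Dominated convergence applied to $y^\lambda-y_0^\lambda$ gives the formula. All the bounds used have the stated uniformity. ∎

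## 6. Proofs of Theorems 1 and 2

Consider the path
$$S_t^\lambda=\Sigma\big((1-t)F+t\chi(H/\lambda)\big),$$
which starts at $\Sigma_*$, and put $\sigma_\lambda(\Lambda)=\int_0^1\varpi(S_t^\lambda)\,dt$. Write $\sigma_\lambda(x)$ when the switches are the indicators of $[x_j,\infty)$. A smooth switch is an average of such indicators. By multilinearity,
$$\sigma_\lambda(\Lambda)=\int\sigma_\lambda(x)\,d\mu_\Lambda(x). \tag{6.1}$$

**Proof of Theorem 1.** Apply Proposition 9 with $G_1=\operatorname{sgn}-\chi$, so that $G_1^\infty=F$. Taking $G_0=G_1$ shows that $F(\delta F)^d$ is trace class.

For even $d$ take $G_0=1$. Then $\operatorname{Tr}Y^\lambda$ and the extra term both vanish by cyclicity, so $\operatorname{Tr}(\delta F)^d=0$. This gives the formula in terms of $P$.

Next take $G_0=i\pi(\chi-\operatorname{sgn})$ and $G_1=\Sigma(\chi_t)$. Then $G_0^\lambda=\gamma S_t^\lambda\dot S_t^\lambda$ and $G_1^\lambda=S_t^\lambda$. Integrating over $t$ and using Lemma 6,
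$$\lim_{\lambda\to\infty}\sigma_\lambda(\Lambda)=\operatorname{Ch}(H;\Lambda)+\int\beta(h_x)\,d\mu_\Lambda(x). \tag{6.2}$$

We now localize this identity. For a family $H_r$ as in Lemma 8(c), put
$$\nu_\lambda=\int_0^1\varpi\big(\Sigma(\chi(H_r/\lambda))\big)\,dr,$$
with sharp switches at $x_0$. Conjugate by $T_\epsilon$, where $\lambda=\epsilon^{-m}$. The switches become sharp switches at $0$, independent of $\epsilon$. By Lemma 8, $(\delta S)^d\gamma S$ converges in trace norm, and $\partial_rS$ is bounded and converges weakly. Writing $h_r=h_{r,x_0}$, we obtain
$$\lim_{\lambda\to\infty}\nu_\lambda=\int_{[0,1]\times\mathbb R^d}\omega\big(\Sigma(\chi(h_r))\big)=\beta(h_1)-\beta(h_0)+\int_{[0,1]\times\mathbb S^{d-1}}\operatorname{ch}(\operatorname{sgn}h_r). \tag{6.3}$$
The first equality is (3.3). The second is Stokes' theorem for the closed form $\omega(\Sigma(\chi_t(h_r(\xi))))$ on $[0,1]_t\times[0,1]_r\times\{|\xi|\ge\rho\}$, with $\rho$ small. The face $t=0$ contributes nothing. On $|\xi|=\rho$ we have $\chi(h_r)=0$, so Lemma 6 evaluates that face.

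Apply this to $H_r=e^{irv\cdot D_A}He^{-irv\cdot D_A}$. The conjugation translates functions by $rv$, and changes $D_A$ by an integral of $dA$ along a segment. So Lemma 8(c) applies, and all the $H_r$ have the same gap.

Lemma 5(c), for the family $S_t^\lambda(H_r)$, gives $\sigma_\lambda(x_0+v)-\sigma_\lambda(x_0)=\nu_\lambda$. These differences converge, boundedly for bounded $v$. By (6.1) and (6.2), $\sigma_\lambda(x_0)$ itself converges. Define
$$\operatorname{Ch}_H(x)=\lim_{\lambda\to\infty}\sigma_\lambda(x)-\beta(h_x). \tag{6.4}$$
Then (6.3) gives the formula in (b), and hence smoothness. Equations (6.1) and (6.2) give (a). Uniqueness follows by concentrating $\mu_\Lambda$ at a point.

The antipodal map multiplies the orientation of $\mathbb S^{d-1}$ by $(-1)^d$, and the form $\operatorname{ch}(\operatorname{sgn}h)$ by $(-1)^{m(d+1)}$. So the integral in (b) vanishes if $m$ or $d$ is odd.

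For (c), take $G_1=\operatorname{sgn}-\chi$ and $G_0=\Gamma G_1$, and compute $\operatorname{Tr}Y^\lambda$ by (3.3). For $|\xi|\ge1$, the difference $G_l(p/\lambda)-G_l(h/\lambda)$ is bounded in $\mathrm{Sym}^{-1}$. The dominated convergence argument of Step 3 in Proposition 9 therefore applies to this integral, and produces the same extra term. Cancelling that term gives (c). ∎

**Proof of Theorem 2.** Take sharp switches at $x_0\in\partial\Omega$, so that $\Lambda_d=1_\Omega$. Put
$$\varphi_t(E)=(1-t)\chi_{\rm gap}(E)+t\chi(E/\lambda).$$
By Lemma 8(a), $\big(\Sigma(\varphi_t(H_B)),\Sigma(\varphi_t(H))\big)$ is a smooth path of compatible pairs. Its second member is $S_t^\lambda$.

At $t=0$ the second member is constant. So $\Sigma(\chi_{\rm gap}(H_B))-\Sigma_*\in\mathcal K_{\{d\}}$, and $w=\mathcal I(H_B)$. By Lemma 7 this is an integer independent of the switches. Lemma 5(b) gives, for every $\lambda$,
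$$\mathcal I(H_B)=\sigma_\lambda(x_0)+w\big(\Sigma(\chi(H_B/\lambda)),\ \Sigma(\chi(H/\lambda))\big). \tag{6.5}$$

Conjugation by $T_\epsilon$, with $\lambda=\epsilon^{-m}$, turns the last term into $w\big(\Sigma(\chi(H_B^\epsilon)),\Sigma(\chi(H^\epsilon))\big)$. By Lemma 8(a), the operator under this trace is bounded in $\mathcal K_{\{1,\dots,d\}}$. By Lemma 8(b), its blocks converge in trace norm. So the term tends to $\mathfrak w(h_{x_0},b_{x_0})$, by (4.7).

By (6.4), the first term tends to $\operatorname{Ch}_H(x_0)+\beta(h_{x_0})$. This proves the formula on the half-space, and with it independence of $\chi_{\rm gap}$.

*Curved boundaries.* The flattening map preserves volume, the class of bulk operators, and $\Lambda_1,\dots,\Lambda_{d-1}$. So it preserves the edge index. It also preserves $\beta$, which is invariant under orientation-preserving linear changes of $\xi$. By (6.4), it remains to show that it preserves $\lim\sigma_\lambda(x_0)$.

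We may assume $x_0=0$ and $\phi(0)=0$. Flattening amounts to replacing the last switch by $1_{\{x_d>\phi(x')\}}$. By Lemma 5(a), this changes $\sigma_\lambda(0)$ by
$$W_\theta\big(\Sigma(\chi(H/\lambda))\big),\qquad\theta=1_{\{x_d>\phi(x')\}}-1_{\{x_d>0\}}.$$
Under rescaling, $\theta$ stays supported in a fixed cone $|x_d|\le C|x'|$. It converges almost everywhere to $\theta_\ell=1_{\{x_d>\ell\cdot x'\}}-1_{\{x_d>0\}}$, where $\ell=\nabla\phi(0)$. By Lemma 8, the change tends to $W_{\theta_\ell}(\mathsf s(D))$, where $\mathsf s=\Sigma(\chi(h_{x_0}))$.

Formula (3.3) gives the same value of $\varpi$ in the coordinates $x$ and $(x',x_d-\ell\cdot x')$. So $\varpi_{\theta_\ell}=0$ along paths of Fourier multipliers. Lemma 5(a) and a dilation in $x'$ now give, for all $t>0$,
$$W_{\theta_\ell}(\mathsf s(D))=W_{\theta_\ell}(\mathsf s(tD',D_d))=W_{\theta_{t\ell}}(\mathsf s(D)).$$
The right side tends to zero as $t\to0$. ∎

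## 7. Evaluation of the anomaly

**Proof of Theorem 3.** (a) Apply Lemma 5(b) to the pairs in (4.7), and use (3.3). This gives
$$\mathfrak w(h_1,b)-\mathfrak w(h_0,b)=-\int_{[0,1]\times\mathbb R^d}\omega\big(\Sigma(\chi(h_r))\big).$$
The second equality in (6.3) then gives the formula. Both arguments allow $\chi$ to depend on $r$. Taking $h_r$ constant proves independence of $\chi$.

(b) If $h_b\ge0$, then $h\ge0$. Apply Theorem 2 to $H=h(D)+1$. Both $F$ and $\Sigma(\chi_{\rm gap}(H_B))$ are constant, so $\mathfrak a=0$.

Now let $m$ or $d$ be odd. We have
$$\Sigma(-X)=\Sigma_*\Sigma(X)\Sigma_*,\qquad\Sigma_*\gamma\Sigma_*=(-1)^{d-1}\gamma.$$
So replacing $h$ by $-h$ multiplies both $\mathfrak w$ and $\beta$ by $(-1)^{d-1}$. The substitution $\xi\to-\xi$ gives $\beta=(-1)^{d+m(d-1)}\beta=-\beta$. Hence $\beta=0$.

Let $\iota u(x)=u(-x)$. Then $h^-=(-1)^m\iota h_b\iota$ is a self-adjoint realization of $h(D)$ on the lower half-space. By Lemma 8(a), Lemma 7 applies in degree $d-1$ to
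$$\Sigma(\chi(h_b\oplus h^-))\quad\text{and}\quad\Sigma(\chi(h(D))).$$
The resulting integer is a sum of contributions from the two half-spaces. The upper one is $\mathfrak w$. Conjugation by $\iota$ reverses each $\delta_j$, so the lower one is $(-1)^{(d-1)(m+1)}\mathfrak w=\mathfrak w$. Hence $2\mathfrak a=2\mathfrak w\in\mathbb Z$.

(c) Let $d=2$ and $u=-e^{i\pi\chi_t(h(\xi))}$. The form $\omega(\Sigma(\chi_t(h)))$ is a multiple of $\operatorname{tr}(u^{-1}du)^3$. The components of $u^{-1}du$ along $\partial_t$ and along $\xi\cdot\partial_\xi$ are both functions of $h(\xi)$, so they commute. Hence this form vanishes identically, and $\beta=0$.

For $\xi_1\ne0$, define $s_b(t,\xi_1)$ and $s(t,\xi_1)$ using $\chi_t$ in place of $\chi$. By (4.6), $\operatorname{sgn}$ may locally be replaced by a step, so this is a smooth family of compatible pairs on the line. Consider the one-form
$$\alpha=\frac1{4\pi i}\operatorname{Tr}\gamma\,[s_b\,ds_b-\Pi s\,ds].$$
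The two-form $Y=\gamma\,ds\wedge ds$ anticommutes with $s$, and likewise for $s_b$. The computation (3.2), with the cutoffs used for Lemma 5(b), gives
$$4\pi i\,d\alpha=-\tfrac12\operatorname{Tr}s[s,\Pi]Y.$$
By the one-dimensional case of (3.3), this is a multiple of the integral of $\omega(\Sigma(\chi_t(h)))$ over $\xi_2$. So $\alpha$ is closed.

Put $\tau_f(\xi_1)=\operatorname{Tr}[f(\hat h_b(\xi_1))-\Pi f(\hat h(\xi_1))\Pi]$. Since $\gamma s\,\partial_ts=-i\pi g(\hat h)\otimes1_2$, and likewise for $s_b$, we have $\alpha(\partial_t)=-\frac12\tau_g$. The restriction of $\alpha$ to $t=0$ vanishes, and $\alpha=0$ for large $|\xi_1|$. For $r>0$, Stokes' theorem gives
$$\int_{\{t=1,\ |\xi_1|\ge r\}}\alpha=\tfrac12\big(\tau_g(r)-\tau_g(-r)\big),$$
and the corresponding identity holds on each half-line separately.

By dilation, $\tau_g(\pm r)$ is the trace in the definition of $\eta_\pm$, with $\lambda=r^{-m}$. The integral over each half-line converges as $r\to0$, and their sum tends to $\mathfrak w$. So both limits $\eta_\pm$ exist, and $\mathfrak a=\frac12(\eta_+-\eta_-)$.

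Suppose $h>0$, and choose $\chi$ monotone. Write $g=|g|-2|g|1_{\{E<0\}}$, where $|g|$ extends to an element of $C_c^\infty$. The function $\tau_{|g|}$ is continuous at $0$. So $\eta_\pm=\tau_{|g|}(0)-2n_\pm$.

(d) The spaces $E^\pm$ consist of the boundary values of the decaying solutions of $\hat h(\pm1)u=0$ on $\mathbb R_+$. They are complementary. By Green's formula they are isotropic for $M_2$, so both have dimension $N/2$.

By Fourier transformation and dilation, the model is admissible exactly when $\hat h_b(\pm1)$ are self-adjoint and invertible. This means that $L$ is isotropic of dimension $N/2$ and transverse to $E^\pm$. Isotropy makes $Q$ Hermitian, and transversality makes it nondegenerate.

Choose a basis $v^j$ of $L$ with $Q(v^j,v^k)=\mu_j\delta_{jk}$ and $\mu_j=\pm1$. Let $G$ be the matrix whose columns are the $v^j_+$, followed by the $\mu_jv^j_-$. Then
$$G^*M_2G=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad G^*M_1G=\begin{pmatrix}0&Z^*\\Z&0\end{pmatrix},\qquad G^{-1}L=\{(a,\operatorname{diag}(\mu_j)a)\},$$
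where the spectrum of $Z$ lies in the open right half-plane.

Join $1$ to $G$ through invertible matrices, and then join $Z$ to $1$ linearly. All the intermediate models are admissible. Conjugating by a path of unitary matrices keeps $L$ fixed. By (a) and the antipodal argument of Section 6, $\mathfrak a$ is constant along both paths.

We are left with a direct sum of models $h=\xi_1\sigma_1+\xi_2\sigma_2$ with boundary condition $\sigma_1u=\mu u$, where $\mu=\pm1$. The reflection $\mathcal Ru(y)=\mu\sigma_1u(-y)$ commutes with $\hat h(\xi_1)$, and the method of images gives $f(\hat h_b)=\Pi f(\hat h)(1+\mathcal R)\Pi$.

Let $k$ be the convolution kernel of $f(\hat h(\xi_1))$. The function $\operatorname{tr}\sigma_1k$ is even, so
$$\tau_f(\xi_1)=\mu\int_0^\infty\operatorname{tr}\sigma_1k(2y)\,dy=\frac\mu4\operatorname{tr}\sigma_1f(\xi_1\sigma_1)=\frac\mu4\big(f(\xi_1)-f(-\xi_1)\big).$$
Hence $\eta_\pm=\pm\mu/2$ and $\mathfrak a=\mu/2$. Summing over $j$ proves (d). ∎

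**Proof of Corollary 4.** (a) We argue as in [BW], using the following theorem of [ABJ]. If $U$ is unitary, $\Lambda$ is an orthogonal projection, and $U^*\Lambda U-\Lambda$ is trace class with nonzero trace, then the absolutely continuous spectrum of $U$ is the whole circle.

By Theorem 2, $\mathcal I(H_B-E)$ has the same nonzero value for every $E$ in the gap. Choose $\chi_{\rm gap}$ with positive derivative on a small interval $(-e,e)$ and equal to $\operatorname{sgn}$ outside it. Then $-e^{i\pi\chi_{\rm gap}}$ maps $(-e,e)$ diffeomorphically onto the circle minus a point. Hence $(E-e,E+e)\subset\operatorname{spec}_{\rm ac}H_B$.

(b) An admissible condition exists. At each boundary point take $L$ to be the graph over $E^+$ on which $Q(v,w)=v_+^*w_+$. It is isotropic and uniformly transverse to $E^\pm$, and parallel transport along the boundary gives defining rows in $C_b^\infty$.

For any admissible condition, $\operatorname{sig}Q\equiv N/2\pmod2$ and $|\operatorname{sig}Q|\le N/2$. Both claims now follow from Theorems 2 and 3(d). ∎

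## 8. Conditions that are not normal

Normality cannot be dropped from Theorem 2. For $1-\Delta$ in $d=2$, the conditions $D_1\partial_2u=\pm u$ have the same principal part but opposite nonzero edge indices [B1, Example E4]. Even for such conditions, the anomaly is independent of disorder in the potential.

**Proposition 10.** *Let $B$ be a differential boundary operator with $C_b^\infty$ coefficients that has a bounded right inverse into $W^m(\Omega)$, as on the elliptic route of [B1]. Suppose $H_B$ is self-adjoint on its kernel in $W^m(\Omega)$. Let $V\in C_b^\infty$ be a Hermitian matrix potential, anticommuting with $J$ if $d$ is odd. If $H$ and $H+V$ are both gapped, then for $x\in\partial\Omega$,*
$$\mathcal I((H+V)_B)-\operatorname{Ch}_{H+V}(x)=\mathcal I(H_B)-\operatorname{Ch}_H(x).$$
*The gap may close along the path $H+rV$.*

*Proof.* Applying the right inverse to $[B,\zeta]u$ gives (4.3) at $\epsilon=1$, with $\operatorname{supp}\zeta$ replaced by its unit neighbourhood. This suffices for Lemma 8(a), and for the smoothness in Lemma 8(c), at $\epsilon=1$. So (6.5) holds for both operators.

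By Lemma 5(b), the last term of (6.5) changes by $-\nu_\lambda$ along $H+rV$. The principal symbol is fixed, so $\nu_\lambda\to0$ by (6.3). Now use (6.4). ∎

For these conditions, the formula of [B1] for a homogeneous medium therefore determines the anomaly for every gapped disordered potential.
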